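\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The optimal norm gap for free unitary quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact matrix quantum group whose fundamental representation $u$ has dimension at least two. Jeong and Youn proved that $\norm{\chi_u+\chi_u^*}_{C_r(G)}$ takes its least value $2\sqrt2$ only at the free unitary quantum groups. We show that this value is isolated, and we find the next one. If $G$ is not a free unitary quantum group, then the norm is at least an explicit constant $\kappa=2.84524\ldots$, with equality exactly for the free complexification of the binary icosahedral group. In all remaining cases the norm is at least $2.85$. These bounds hold in every dimension and without a Kac assumption.
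\end{abstract}

\maketitle

\section{Introduction}

Freeness is defined algebraically, as the absence of relations, but it can often be detected by a single operator norm. The first result of this kind is due to Kesten \cite{Kes59}. If a discrete group is generated by $g_1,\ldots,g_m$ with $m\geq2$, then in the regular representation
\[
\Big\|\sum_{i=1}^m(g_i+g_i^{-1})\Big\|\geq2\sqrt{2m-1},
\]
with equality exactly when the generators are free. Cadilhac and Collins \cite{CC22} extended this to unitaries in finite von Neumann algebras. Kesten's minimum is not isolated. For the free product of $m$ cyclic groups of order $k$, the norm tends to $2\sqrt{2m-1}$ as $k\to\infty$, by the formulas in \cite[\S9]{Woe00}.

For quantum groups, the free unitary quantum groups $U_Q^+$ take over the role of the free groups. Let $(G,u)$ be a compact matrix quantum group with $n_u=\dim u\geq2$, let $\chi_u=\sum_iu_{ii}$, and let $C_r(G)$ be the reduced $C^*$-algebra. Jeong and Youn \cite{JY24} showed that
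\[
\norm{\chi_u+\chi_u^*}_{C_r(G)}\geq2\sqrt2,
\]
with equality for $U_Q^+$, and that there is no other minimizer among free quantum groups of Kac type. In \cite{JY26} they removed this restriction. Their proof compares two polynomial growth rates, and they point out at the end of \cite{JY26} that it gives no contradiction when the norm is $2\sqrt2+\epsilon$. This leaves open whether non-free quantum groups can approach the minimum, as non-free groups do.

We show that they cannot, and we determine the gap exactly. Let $g=(g_{ij})$ be the defining representation of the binary icosahedral group $2I\subset SU(2)$, and let $\zeta$ be the generator of $\mathbb Z$. The entries of $w=(\zeta g_{ij})$ generate a Hopf $*$-subalgebra $\Pol(H)$ of the free product $\mathbb C[\mathbb Z]*C(2I)$. The pair $(H,w)$ is the free complexification of $2I$ in the sense of \cite{Ban08}. Put
\[
\kappa=\min_{0<q\leq1}\left(2q+\frac2q-\frac{(1-q^{12})(1-q^{20})}{q(1+q^{30})}\right)=2.84524\ldots.
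\]

\begin{maintheorem}
Let $(G,u)$ be a compact matrix quantum group with $n_u\geq2$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $(G,u)\cong(U_Q^+,v)$ for some $Q\in\mathrm{GL}_{n_u}(\mathbb C)$, and $\norm{\chi_u+\chi_u^*}_{C_r(G)}=2\sqrt2$.
\item[(ii)] $n_u=2$, $(G,RuR^*)\cong(H,w)$ for some $R\in SU(2)$, and $\norm{\chi_u+\chi_u^*}_{C_r(G)}=\kappa$.
\item[(iii)] $\norm{\chi_u+\chi_u^*}_{C_r(G)}\geq2.85$.
\end{enumerate}
In particular, $(G,u)$ is a free unitary quantum group if and only if $\norm{\chi_u+\chi_u^*}_{C_r(G)}<\kappa$, and $\kappa$ is the largest constant with this property.
\end{maintheorem}

Here $v$ is the fundamental representation of $U_Q^+$, and isomorphisms match the given matrix coefficients.

The proof does not use the theorem of \cite{JY26}. It has two main steps. The first concerns the principal graphs of $u$, which describe the alternating tensor products of $u$ and $\ov u$. We show that a norm below $2.85$ forces these graphs to be $A_\infty$ or $\widetilde E_8$. This step is modelled on Ocneanu's triple point obstruction and its use in the classification of subfactors of small index \cite{Haa94,MS12,Pen15}. In our situation, however, only the graph norm is small, and the index is unbounded. The second step shows that there are no relations beyond the alternating ones. In both steps we estimate norms by positive superharmonic functions, as is usual for random walks \cite[\S7]{Woe00}.

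\section{Preliminaries}

\subsection{Compact quantum groups and representations}

The facts in this subsection can be found in \cite{Wor87} and \cite[Chapters 1 and 2]{NT13}. Representations are finite-dimensional and unitary. We write $VW$ for the tensor product of $V$ and $W$, $\ov V$ for the unitary conjugate of $V$, and $1$ for the trivial representation. Frobenius reciprocity states that
\[
\Hom(UV,W)\cong\Hom(V,\ov UW)\cong\Hom(U,W\ov V).
\]
If $u$ is fundamental, every irreducible representation occurs in a tensor power of $u\oplus\ov u$. We write $(G,u)\cong(G',u')$ if $u_{ij}\mapsto u'_{ij}$ extends to a $*$-isomorphism $\Pol(G)\to\Pol(G')$.

The Haar state $h_G$ vanishes on the coefficients of every nontrivial irreducible representation. Characters satisfy $h_G(\chi_V)=\dim\Fix(V)$, and hence $h_G(\chi_V\chi_W)=h_G(\chi_W\chi_V)$. Put $X_u=\chi_u+\chi_u^*$. Its norm is always taken in $C_r(G)$, where $h_G$ is faithful, so
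\begin{equation}\label{eq:moments}
\norm{X_u}=\lim_{k\to\infty}h_G(X_u^{2k})^{1/2k}.
\end{equation}

The quantum dimension $d$ is additive and multiplicative, and $d(\ov V)=d(V)\geq\dim V$. If $u$ is fundamental and $d(u)=n_u$, then $u^c=(u_{ij}^*)$ is unitary and $h_G$ is a trace. Each algebra $\End(V)$ carries a positive trace $\Tr$, whose value on a projection is the quantum dimension of its range. The partial trace $\End(VW)\to\End(V)$ preserves $\Tr$, is an $\End(V)$-bimodule map, and commutes with tensoring by an identity on the left.

\subsection{Unitary free quantum groups}

The algebra $\Pol(U_Q^+)$ is the universal $*$-algebra on the entries of a matrix $v$ such that $v$ and $Qv^cQ^{-1}$ are unitary \cite{Wan95,VDW96}. Let $\mathcal W$ be the set of words in two letters $\alpha,\beta$, with empty word $e$. The word $\ov x$ is obtained by reversing $x$ and exchanging the two letters.

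\begin{theorem}[{\cite[Th\'eor\`eme 1]{Ban97}}]\label{thm:banica}
The irreducible representations of $U_Q^+$ can be labelled $r_x$, $x\in\mathcal W$, so that $r_e=1$, $r_\alpha=v$, $r_{\ov x}\cong\ov{r_x}$, and
\begin{equation}\label{eq:fusion}
r_xr_y\cong\bigoplus_{x=x'p,\ y=\ov py'}r_{x'y'}.
\end{equation}
Moreover, $v_{ij}\mapsto\zeta g_{ij}$ embeds $\Pol(U_{I_2}^+)$ in $\mathbb C[\mathbb Z]*\Pol(SU(2))$, where $g$ is the defining representation of $SU(2)$.
\end{theorem}

From now on, $(G,u)$ is a compact matrix quantum group with $n_u\geq2$. Choose $Q$ making $Qu^cQ^{-1}$ unitary, and let $\pi:\Pol(U_Q^+)\to\Pol(G)$ be the surjection with $\pi(v_{ij})=u_{ij}$. Put $u_x=(\mathrm{id}\otimes\pi)(r_x)$, so that $u_\alpha=u$ and $u_\beta=\ov u$. The representations $u_x$ satisfy \eqref{eq:fusion}, but they may be reducible.

\subsection{Principal graphs}

For a letter $s$, put $s_k=s$ for odd $k$ and $s_k=\ov s$ for even $k$. Let $f_k^s=u_{s_1\cdots s_k}$, with $f_0^s=1$. By \eqref{eq:fusion},
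\begin{equation}\label{eq:CG}
f_j^sf_k^{s_{j+1}}\cong f^s_{|j-k|}\oplus f^s_{|j-k|+2}\oplus\cdots\oplus f^s_{j+k},
\qquad \ov{f_k^s}\cong f_k^{s_{k+1}}.
\end{equation}
Neither $\dim f_k^s$ nor $d(f_k^s)$ depends on $s$. The dimension increases strictly with $k$, and it equals $k+1$ when $n_u=2$.

The \emph{principal graph} $\Gamma_s$ is the following connected bipartite graph; see \cite{Ban99} for its relation to subfactors. Its even vertices are the classes of irreducible summands of the $f_{2k}^s$, and its odd vertices are those of the $f_{2k+1}^s$. An even vertex $Y$ and an odd vertex $Z$ are joined by
\[
\dim\Hom(Z,Yu_s)=\dim\Hom(Y,Zu_{\ov s})
\]
edges. A vertex remembers its graph and its parity, even if the same representation occurs elsewhere. The root is the even vertex $1$, and the \emph{depth} of a vertex is its distance from the root. A vertex of depth $k$ occurs in $f_k^s$, and every summand of $f_k^s$ has depth at most $k$. A neighbour of smaller depth is a \emph{parent}, and a neighbour of larger depth is a \emph{child}. We denote the adjacency matrix by $\Lambda$. By the Schur test, $\norm\Lambda\leq\omega$ whenever some positive function $\psi$ satisfies $\Lambda\psi\leq\omega\psi$.

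Put $m_k=\dim\Fix(f_{2k}^s)$. This does not depend on $s$, because the two characters are the same polynomial in $\chi_u\chi_u^*$ and in $\chi_u^*\chi_u$. By \eqref{eq:CG}, $\dim\End(f_k^s)=m_0+\cdots+m_k$. Hence
\[
n=\inf\{k\geq1:m_k\neq0\}\in\mathbb N\cup\{\infty\}
\]
is the first index at which $f_k^s$ is reducible. If $n=\infty$, then $\Gamma_s$ is the half-line $A_\infty$. Otherwise $\Gamma_s$ begins with the path $f_0^s,\ldots,f_{n-1}^s$, and the children of $f_{n-1}^s$ are the summands of $f_n^s$.

For $0<q\leq1$, define
\[
T_G(q)=\sum_{k\geq0}m_kq^{2k},\qquad \Phi_G(q)=2q+\frac2q-\frac1{qT_G(q)},
\]
with $1/\infty=0$. Let $c_k=\dim\Fix((u_su_{\ov s})^k)$, the number of closed walks of length $2k$ at the root. Then $c_k=\sum_jb_{kj}m_j$, where $b_{kj}$ counts the walks of length $2k$ from $0$ to $2j$ on the half-line. The number $b_{k0}$ is the $k$-th Catalan number, and $\sum_kb_{kj}(q+q^{-1})^{-2k-1}=q^{2j+1}$. Therefore
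\begin{equation}\label{eq:green}
\liminf_{k\to\infty}c_k^{1/k}\geq4,\qquad \sum_{k\geq0}c_k(q+q^{-1})^{-2k-1}=qT_G(q).
\end{equation}

\subsection{Chains and free complexification}\label{sec:chains}

A \emph{block} is a vertex of $\Gamma_\alpha$ or $\Gamma_\beta$ other than the root. A block $Y$ in $\Gamma_s$ has \emph{first letter} $s$. Its \emph{last letter} is $s$ if $Y$ is odd, and $\ov s$ if $Y$ is even. If $Y$ has first letter $s$ and last letter $t$, then $\ov Y$ is a block with first letter $\ov t$ and last letter $\ov s$. Moreover, $Y\ov Y$ is a sum of even vertices of $\Gamma_s$, and $\ov YY$ is a sum of even vertices of $\Gamma_{\ov t}$.

A \emph{chain} of length $\ell\geq1$ is a sequence of blocks $Y_1,\ldots,Y_\ell$ in which the last letter of each block equals the first letter of the next. We also regard it as the representation $Y_1\cdots Y_\ell$. For $U_Q^+$, the chains are the representations $r_x$ with $x\neq e$, and $T_{U_Q^+}=1$.

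For $H$ we argue as in \cite{Rau12}. The blocks have the form $\zeta^iY\zeta^{-j}$, where $Y$ is a nontrivial irreducible representation of $2I$ and $i,j\in\{0,1\}$. Here $i=1$ exactly when the first letter is $\alpha$, and $j=1$ exactly when the last letter is $\beta$. Since $2I$ is perfect, $\dim Y\geq2$. In a chain, consecutive representations of $2I$ are separated by $\zeta$ or $\zeta^{-1}$. In a free product, an alternating tensor product of nontrivial irreducible representations of the factors is irreducible and nontrivial \cite{Wan95}. Thus every chain of $H$ is irreducible of dimension at least two. Finally, $m_k$ is the dimension of the space of $2I$-invariant binary forms of degree $2k$, so the classical Molien series \cite[Chapter 4]{Spr77} gives
\begin{equation}\label{eq:molien}
T_H(q)=\frac{1+q^{30}}{(1-q^{12})(1-q^{20})},\qquad \kappa=\min_{0<q\leq1}\Phi_H(q).
\end{equation}
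Since $\Phi_H(q)>2q+q^{-1}$ and $\Phi_H(2/3)<2.846$, we have $2\sqrt2<\kappa<2.85$.

\section{Proof of the main theorem}

Given $\lambda>\norm{X_u}$, define
\[
\phi(V)=h_G\big(\chi_V(\lambda-X_u)^{-1}\big)=\sum_{k\geq0}\lambda^{-k-1}\dim\Fix\big(V(u\oplus\ov u)^k\big).
\]
This function is additive on direct sums and positive on nonzero representations. It satisfies
\begin{equation}\label{eq:super}
\phi(Vu)+\phi(V\ov u)=\lambda\phi(V)-h_G(\chi_V)\leq\lambda\phi(V).
\end{equation}
Our first use of $\phi$ is a version of the known formula for the spectral radius of a free product \cite[\S9]{Woe00}.

\begin{lemma}\label{lem:Phi}
We have $\norm{X_u}\geq\inf_{0<q\leq1}\Phi_G(q)$. If no chain has a nonzero fixed vector, then $\norm{X_u}\leq\Phi_G(q)$ whenever $T_G(q)<\infty$.
\end{lemma}

\begin{proof}
Fix $\lambda>\norm{X_u}$. Let $\gamma$ be the infimum of $\phi(Vu_s)/\phi(V)$ over all $V\neq0$ and both letters $s$, and put $\omega=\lambda-\gamma$. By \eqref{eq:super}, $\phi(Vu_s)\leq\omega\phi(V)$. Hence $c_k\phi(1)\leq\phi((u\ov u)^k)\leq\omega^{2k}\phi(1)$, and \eqref{eq:green} gives $\omega\geq2$. Write $\omega=q+q^{-1}$ with $0<q\leq1$.

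Fix $V\neq0$ and $s$. Put $\psi(Y)=\phi(VY)$ for $Y\in\Gamma_s$, and $c=\omega\phi(V)-\phi(Vu_s)\geq0$. If $\varepsilon$ denotes the indicator function of the root, then $\omega\psi\geq\Lambda\psi+c\varepsilon$. Iterating gives $\psi\geq c\sum_k\omega^{-k-1}\Lambda^k\varepsilon$. At the root this reads $\phi(V)\geq c\,qT_G(q)$, that is,
\[
\frac{\phi(Vu_s)}{\phi(V)}\geq\omega-\frac1{qT_G(q)}.
\]
Taking the infimum yields $\lambda=\omega+\gamma\geq\Phi_G(q)$. The first assertion follows as $\lambda\downarrow\norm{X_u}$.

For the second, suppose $T_G(q)<\infty$, and put $\omega=q+q^{-1}$ and $\eta=1/(qT_G(q))$. On each principal graph let $\psi=\eta\sum_k\omega^{-k-1}\Lambda^k\varepsilon$. This function equals $1$ at the root, so by connectedness it is finite and positive everywhere. It satisfies $\Lambda\psi=\omega\psi-\eta\varepsilon$. Give the chain $Y_1\cdots Y_\ell$ the weight $\prod_j\psi(Y_j)$, and allow also an empty chain of weight $1$.

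Consider a chain whose last block $Y_\ell$ has last letter $t$. Tensoring on the right by $u_{\ov t}$ replaces $Y_\ell$ by the sum of its neighbours, where a root is simply deleted. This multiplies the weight by $\omega$. Tensoring by $u_t$ appends the neighbours of the root of $\Gamma_t$, which multiplies the weight by $\omega-\eta$. The total factor is $2\omega-\eta=\Phi_G(q)$. For the empty chain it is $2(\omega-\eta)$, which is smaller. So $(u\oplus\ov u)^k$ is a sum of chains of total weight at most $\Phi_G(q)^k$. Only the empty chain has a fixed vector, so $h_G(X_u^k)\leq\Phi_G(q)^k$, and \eqref{eq:moments} applies.
\end{proof}

By Lemma~\ref{lem:Phi} and Section~\ref{sec:chains},
\begin{equation}\label{eq:values}
\norm{X_v}_{C_r(U_Q^+)}=2\sqrt2,\qquad \norm{X_w}_{C_r(H)}=\kappa.
\end{equation}
It remains to show that there are no other examples below $2.85$. \emph{Until the end of the proof, we assume $\norm{X_u}<2.85$}, and we fix
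\[
\lambda=2.85,\qquad \omega=\lambda-\tfrac58=\tfrac58+\tfrac85=2.225.
\]
Note that $\omega^2<5$.

\begin{lemma}\label{lem:basic}
We have $n\geq6$. For every representation $V$, word $x$ and letter $s$,
\begin{equation}\label{eq:ratios}
\phi(Vu_{xs})\geq\tfrac58\,\phi(Vu_x),\qquad \phi(Vu_s)\leq\omega\,\phi(V).
\end{equation}
The principal graphs have no multiple edges, and their vertices have degree at most four.
\end{lemma}

\begin{proof}
If $n\leq5$, then $T_G(q)\geq1+q^{10}$, so
\[
\Phi_G(q)\geq\Big(2q+\frac1q\Big)+\frac{q^9}{1+q^{10}}.
\]
The first term decreases to its minimum $2\sqrt2$ at $q=1/\sqrt2$, and the second increases on $(0,1]$. The sum is therefore at least $2.85$ on $(0,0.625]$, at least $2.836+0.0144$ on $[0.625,0.656]$, and at least $2.8284+0.022$ on $[0.656,1]$. Lemma~\ref{lem:Phi} then gives $\norm{X_u}\geq2.85$, a contradiction.

Let $\gamma$ be the infimum of $\phi(Vu_{xs})/\phi(Vu_x)$ over all $V\neq0$, $x$ and $s$. Since
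\[
u_{xs}(u\oplus\ov u)\cong u_x\oplus u_{xs\alpha}\oplus u_{xs\beta},
\]
inequality \eqref{eq:super} gives $\phi(Vu_x)/\phi(Vu_{xs})\leq\lambda-2\gamma$. Thus $\gamma(\lambda-2\gamma)\geq1$, which means $\frac58\leq\gamma\leq\frac45$. This is the first inequality in \eqref{eq:ratios}. The second follows from the case $x=e$ and \eqref{eq:super}.

In particular $\Lambda\phi\leq\omega\phi$ on both graphs, so $\norm\Lambda<\sqrt5$. This excludes a vertex with five neighbours. It also excludes a multiple edge, since such an edge would have a further edge attached to one of its ends.
\end{proof}

Next we study the case $n<\infty$. We need the following estimate, a form of the bound on connection coefficients that underlies the triple point obstructions.

\begin{lemma}\label{lem:intersection}
Let $F$ be irreducible, and let $B\subset VF$ and $D\subset FW$ be subrepresentations. Then, inside $VFW$,
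\[
d(BW\cap VD)\leq\frac{d(B)\,d(D)}{d(F)}.
\]
\end{lemma}

\begin{proof}
Let $p_B$ and $p_D$ be the projections onto $B$ and $D$, and put $p=p_B\otimes1$ and $p'=1\otimes p_D$. The projection onto the intersection is dominated by $pp'p$, so its trace is at most $\Tr(pp')$. The partial trace of $p_D$ over $W$ lies in $\End(F)=\mathbb C$, so it equals $d(D)/d(F)$. Hence $\Tr(pp')=\Tr(p_B)\,d(D)/d(F)$.
\end{proof}

Put $\delta=d(u)$. If $n<\infty$, let $a_s$ be the largest value of $d(P)/d(f_{n-1}^s)$ over the irreducible summands $P$ of $f_n^s$.

\begin{lemma}\label{lem:triple}
Suppose that $n<\infty$.
\begin{enumerate}
\item Let $Y\in\Gamma_s$ have depth $n+j$ with $j\geq1$ odd. If $Y$ has a unique parent $Y'$, then $d(Y)\leq a_{\ov s}\,d(Y')$.
\item We have $(\delta-a_\alpha)(\delta-a_\beta)\geq1$. In particular, $\min(a_\alpha,a_\beta)\leq\delta-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
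(1) Put $V=f_j^s$, $F=f_{n-1}^{\ov s}$ and $t=s_{n+j}$. By \eqref{eq:CG}, $Y\subset f_{n+j}^s\subset Vf_n^{\ov s}$. So there is an embedding $Y\to VP\subset VFu_t$ for some irreducible $P\subset f_n^{\ov s}\subset Fu_t$. All summands of $VF$ have depth less than $n+j$, so the only one adjacent to $Y$ is $Y'$. Therefore
\[
\Hom(Y,VFu_t)\cong\Hom(Y',VF)\otimes\Hom(Y,Y'u_t).
\]
The last factor is one-dimensional. Hence our copy of $Y$ lies in $Bu_t$ for a single copy $B\subset VF$ of $Y'$. Lemma~\ref{lem:intersection} gives $d(Y)\leq d(Y')d(P)/d(F)\leq a_{\ov s}\,d(Y')$.

(2) Put $F=f_{n-1}^\beta$, $F'=f_{n-1}^\alpha$ and $t=\beta_n$. By \eqref{eq:CG},
\[
uF\cong f_{n-2}^\alpha\oplus f_n^\alpha\cong F'u_{\ov t},\qquad
Fu_t\cong f_{n-2}^\beta\oplus f_n^\beta\cong\ov uF'.
\]
Both representations are multiplicity-free by Lemma~\ref{lem:basic}, and both have at least three irreducible summands. So $\mathcal H=\Hom(F',uFu_t)\cong\End(uF)$ has dimension at least three.

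Choose irreducible subrepresentations $B_0\subset uF$ and $D_0\subset Fu_t$ with $d(B_0)=a_\alpha d(F)$ and $d(D_0)=a_\beta d(F)$. Let $B$ and $D$ be their orthogonal complements. The spaces
\[
\Hom(F',B_0u_t)\cong\Hom(uF,B_0),\qquad \Hom(F',uD_0)\cong\Hom(Fu_t,D_0)
\]
are one-dimensional. Thus $\Hom(F',Bu_t)$ and $\Hom(F',uD)$ are hyperplanes in $\mathcal H$, and they meet nontrivially. Hence $Bu_t\cap uD$ contains a copy of $F'$. By Lemma~\ref{lem:intersection},
\[
d(F)=d(F')\leq\frac{d(B)\,d(D)}{d(F)}=(\delta-a_\alpha)(\delta-a_\beta)\,d(F).
\]
Both factors on the right are positive, so one of them is at least $1$.
\end{proof}

When $\delta\geq3$, Lemma~\ref{lem:triple} forces further branching or a short cycle near the first branch point. We now show that the bound $\Lambda\phi\leq\omega\phi$ leaves no room for either. Recall that $\widetilde E_8$ is the tree with one branch point and three arms of lengths $1$, $2$ and $5$.

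\begin{theorem}\label{thm:graphs}
Either $n=\infty$, or $\delta=n_u=2$ and both principal graphs are $\widetilde E_8$, rooted at the end of the long arm.
\end{theorem}

\begin{proof}
Suppose that $n<\infty$.

\smallskip
\noindent Case 1: $\delta<3$. Then $n_u=2$, so $\Lambda\dim=2\dim$ on $\Gamma_s$, and $\norm\Lambda\leq2$. The vertex $f_{n-1}^s$ has dimension $n$ and at least two children, of total dimension $n+1$. A child which is a leaf has dimension $n/2$. As $n\geq6$, the number $2(n+1)/n$ is not an integer, so some child is not a leaf. Hence $\Gamma_s$ contains $\widetilde E_8$, with its long arm pointing towards the root. This tree has norm $2$, and every strictly larger connected graph has larger norm \cite[\S1.4]{GHJ89}. So $\Gamma_s=\widetilde E_8$. A finite connected graph has only one positive eigenvector up to scaling, so $d=\dim$ on $\Gamma_s$, and $\delta=2$.

\smallskip
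\noindent Case 2: $\delta\geq3$. We derive a contradiction. Choose $s$ with $a_s\geq a_{\ov s}$, and put $b=a_s$ and $a=a_{\ov s}$. By Lemma~\ref{lem:triple}(2), $a\leq\min(b,\delta-1)$. We work in $\Gamma_s$, and write $f_k=f_k^s$ and $F=f_{n-1}$. For adjacent vertices put
\[
\theta(Y,Z)=\frac{\phi(Z)}{\phi(Y)},\qquad \rho(Y,Z)=\frac{d(Z)}{d(Y)}.
\]
At every vertex $Y$,
\begin{equation}\label{eq:vertex}
\sum_{Z\sim Y}\theta(Y,Z)\leq\omega,\qquad \sum_{Z\sim Y}\rho(Y,Z)=\delta.
\end{equation}
In particular, $\theta(Y,Z)=1/\theta(Z,Y)\geq1/\omega>0.449$. We record three consequences.

\smallskip
(A) \emph{If a set of edges at $Y$ has $\rho$-sum at least $1/2$, then its $\theta$-sum is at least $0.625$.}

Two or more edges always have $\theta$-sum at least $0.898$. Let $\gamma$ be the infimum of $\theta(Y,Z)$ over all single edges with $\rho(Y,Z)\geq1/2$, and suppose $\gamma<0.898$. For such an edge, the other edges at $Z$ have $\rho$-sum at least $\delta-2\geq1$, so their $\theta$-sum is at least $\gamma$. Thus $1/\theta(Y,Z)\leq\omega-\gamma$. It follows that $\gamma(\omega-\gamma)\geq1$, and so $\gamma\geq5/8$.

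\smallskip
(B) \emph{Let $C$ be a cycle. For $Y\in C$, let $\sigma(Y)$ be the $\theta$-sum of the edges at $Y$ which are not edges of $C$. Then $\sum_{Y\in C}\sigma(Y)\leq0.225\,|C|$. At a vertex of $C$ of largest quantum dimension, these edges have $\rho$-sum at least $1$, so $\sigma\geq0.625$ there.}

For the first claim, add the first inequality in \eqref{eq:vertex} over $C$. Each edge of $C$ contributes $\theta+\theta^{-1}\geq2$. For the second, both edges of $C$ at such a vertex have $\rho\leq1$, and (A) applies.

\smallskip
(C) \emph{We have $\theta(F,f_{n-2})\geq0.621$ and $\rho(F,f_{n-2})<1/2$.}

For $1\leq k\leq n-1$, put $\theta_k=\theta(f_k,f_{k-1})$ and $\rho_k=\rho(f_k,f_{k-1})$. Then $\theta_{k+1}\geq1/(\omega-\theta_k)$. This gives the lower bounds $0.449$, $0.563$, $0.601$, $0.615$, $0.621$ for $k=1,\ldots,5$, and the last one persists for larger $k$. Recall that $n-1\geq5$. Similarly, $\rho_1=1/\delta$ and $\rho_{k+1}=1/(\delta-\rho_k)$ give $\rho_k<1/2$.

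\smallskip
We now follow a path $F,Y_1,\ldots,Y_4$ along which the quantum dimension is large. The vertex $F$ has two or three children, with $\rho$-sum greater than $5/2$. Let $Y_1$ be one of largest quantum dimension, so that $\rho(F,Y_1)=b>5/6$. The only parent of $Y_1$ is $F$. So $Y_1$ has at most three children, with $\rho$-sum $\delta-1/b>9/5$. Let $Y_2$ be one of largest quantum dimension, so that $\rho(Y_1,Y_2)>3/5$.

The only parent of $Y_2$ is $Y_1$. Indeed, a second parent would give a $4$-cycle through $F$. By (B) and (C), some edge other than the one from $F$ to $f_{n-2}$ would leave this cycle. Then $\sum\sigma\geq0.621+0.449>0.9$, contrary to (B).

Lemma~\ref{lem:triple}(1) now gives $\rho(Y_1,Y_2)\leq a$. So the other children of $Y_1$ have $\rho$-sum at least $\delta-a-1/b$. If $b\geq2$, this is at least $1/2$ because $a\leq\delta-1$. If $5/6<b<2$, it is at least $3-b-1/b\geq1/2$. By (A),
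\begin{equation}\label{eq:side}
\sum_{Z\sim Y_1,\ Z\neq F,Y_2}\theta(Y_1,Z)\geq0.625.
\end{equation}

Apply \eqref{eq:vertex} at $F$, and then at $Y_1$:
\begin{align*}
\theta(F,Y_1)&\leq2.225-0.621-0.449=1.155,& \theta(Y_1,F)&\geq0.865,\\
\theta(Y_1,Y_2)&\leq2.225-0.865-0.625=0.735,& \theta(Y_2,Y_1)&\geq1.36.
\end{align*}
The edges from $Y_2$ to its children thus have $\theta$-sum at most $0.865<0.898$, and $\rho$-sum greater than $\delta-5/3$. So $Y_2$ has exactly one child $Y_3$, and
\[
\rho(Y_2,Y_3)>4/3,\qquad \theta(Y_3,Y_2)\geq1/0.865>1.156.
\]
The remaining edges at $Y_3$ have $\theta$-sum at most $1.069$, and $\rho$-sum greater than $\delta-3/4$. There are at most three of them, so one has $\rho\geq1/2$, and hence $\theta\geq0.625$. Since $0.625+0.449>1.069$, there is no other. Thus $Y_3$ has exactly one neighbour $Y_4\neq Y_2$, and
\[
\rho(Y_3,Y_4)>\delta-3/4>a.
\]
Multiplying the bounds on $\rho$ gives
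\begin{equation}\label{eq:heavy}
d(Y_4)>\tfrac95\,d(Y_1),\qquad d(Y_4)>\tfrac32\,d(F).
\end{equation}

By Lemma~\ref{lem:triple}(1), either $Y_4$ has depth $n+1$, or it has depth $n+3$ and a parent other than $Y_3$. In both cases, passing to parents gives a path of length at most four from $Y_4$ to $F$ which avoids $Y_3$. It also avoids $Y_2$, whose only child is $Y_3$.

If this path meets $Y_1$, we obtain a cycle of length at most six which contains $Y_1,\ldots,Y_4$ but not $F$. Here $\sigma(Y_1)\geq\theta(Y_1,F)\geq0.865$. By \eqref{eq:heavy}, the largest quantum dimension on the cycle is not attained at $Y_1$. So
\[
\textstyle\sum\sigma\geq0.865+0.625>6\cdot0.225.
\]
If the path avoids $Y_1$, we obtain a cycle of length at most eight which contains the path $F,Y_1,\ldots,Y_4$. Here $\sigma(F)\geq0.621$ by (C), and $\sigma(Y_1)\geq0.625$ by \eqref{eq:side}. By \eqref{eq:heavy}, the largest quantum dimension is attained at a third vertex. So
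\[
\textstyle\sum\sigma\geq0.621+0.625+0.625>8\cdot0.225.
\]
Both estimates contradict (B).
\end{proof}

A monomial in the $u_{ij}$ and $u_{ij}^*$ is called \emph{alternating} if its starred and unstarred factors alternate. The next lemma describes the two cases left by Theorem~\ref{thm:graphs}.

\begin{lemma}\label{lem:even}
Every block has dimension at least two, and the even vertices of each $\Gamma_s$ have commutative fusion rules. If a set of even vertices of $\Gamma_s$ contains a block and is closed under taking irreducible summands of tensor products, then it contains every even vertex.

If $n<\infty$, there is $R\in SU(2)$ such that each alternating monomial in the entries of $RuR^*$ has the same Haar integral as the corresponding monomial in the entries of $w$.
\end{lemma}

\begin{proof}
For $n=\infty$, the assertions follow from \eqref{eq:CG}. Let $n<\infty$. The equation $\Lambda\dim=2\dim$ on $\widetilde E_8$ shows that the even vertices have dimensions $1,3,5,4,3$, and that the odd ones have dimensions $2,4,6,2$.

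Since $\delta=n_u$, we may take $Q=I_2$. By Theorem~\ref{thm:banica}, the products $v_{ij}^*v_{kl}$ generate a Hopf $*$-algebra isomorphic to $\Pol(SO(3))$, via $v_{ij}^*v_{kl}\mapsto g_{ij}^*g_{kl}$. Its image under $\pi$ is $\Pol(K)$ for a closed subgroup $K\subset SO(3)$, and $h_G$ restricts to the Haar integral of $K$. The irreducible representations of $K$ are the even vertices of $\Gamma_\beta$. So $K$ has order $60$ and is neither cyclic nor dihedral. It is therefore an icosahedral group, isomorphic to $A_5$. As $K$ is simple, each nontrivial irreducible representation is faithful, and its tensor powers contain every irreducible representation. This proves the assertions on fusion rules for $\Gamma_\beta$. For $\Gamma_\alpha$, apply the same argument to $u^c$.

Replacing $u$ by $RuR^*$ conjugates $K$ by the image of $R$ in $SO(3)$. All icosahedral subgroups are conjugate, so we can arrange that $K$ is the image of $2I$. Since $w_{ij}^*w_{kl}=g_{ij}^*g_{kl}$, the Haar integrals then agree on alternating monomials of even degree which begin with a starred factor. Both Haar states are traces, so they agree on all alternating monomials of even degree. In odd degree both integrals vanish, because no odd vertex is trivial.
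\end{proof}

We come to the second step. A shortest reducible chain will produce a copy of a principal graph along which $\phi$ grows too slowly.

\begin{theorem}\label{thm:chains}
Every chain is irreducible.
\end{theorem}

\begin{proof}
Suppose not, and let $Y_1\cdots Y_\ell$ be a reducible chain of least length. Then $\ell\geq2$. Put $M=Y_2\cdots Y_{\ell-1}$, with $M=1$ if $\ell=2$. Let $s$ be the last letter of $Y_1$, and let $t$ be the first letter of $Y_\ell$. Below, $A$ denotes an even vertex of $\Gamma_{\ov s}$ and $B$ an even vertex of $\Gamma_t$. Each of $AM$ and $MB$ is trivial or a chain of length less than $\ell$, so it is irreducible. We claim that
\begin{equation}\label{eq:conj}
\text{for every $B$ there is $A$ such that }MB\cong AM.
\end{equation}

By Frobenius reciprocity,
\[
\dim\Hom(\ov{Y_1}Y_1M,\,MY_\ell\ov{Y_\ell})=\dim\End(Y_1MY_\ell)\geq2.
\]
Decompose $\ov{Y_1}Y_1$ into vertices $A$, and $Y_\ell\ov{Y_\ell}$ into vertices $B$. The pair $(1,1)$ occurs once and contributes $1$. Hence $AM\cong MB$ for some other pair. Then $\dim A=\dim B$, so $B\neq1$ by Lemma~\ref{lem:even}. Next, if $MB\cong AM$ and $MB'\cong A'M$, then $MBB'\cong AA'M$. Comparing irreducible summands shows that every irreducible summand of $BB'$ also has the property in \eqref{eq:conj}. Lemma~\ref{lem:even} now proves the claim.

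We next arrange that
\begin{equation}\label{eq:suffix}
\text{for every $B$ there is a representation $V$ such that }MB\cong Vf_2^{\ov t}.
\end{equation}
Suppose that $\ell\geq3$. Then $Mf_2^t\,\ov{Y_{\ell-1}}$ is a chain of length $\ell$. By \eqref{eq:conj}, it is equivalent to $AM\ov{Y_{\ell-1}}$ for some $A$. It is therefore reducible, because $Y_{\ell-1}\ov{Y_{\ell-1}}$ is. Its last block has first letter $\ov t$. Starting again with this chain and renaming the letters, we may assume that $Y_{\ell-1}=f_2^{\ov t}$. Then \eqref{eq:conj} gives \eqref{eq:suffix}.

If $\ell=2$, then $s=t$, and \eqref{eq:conj} says that every $B$ is equivalent to an even vertex of $\Gamma_{\ov t}$. By commutativity, $f_2^{\ov t}B\cong Bf_2^{\ov t}$. So \eqref{eq:suffix} holds once we redefine $M$ to be $f_2^{\ov t}$.

Now fix $B$, and take $V$ as in \eqref{eq:suffix}. Since $f_2^{\ov t}\subset f_1^{\ov t}u_t$, the two inequalities \eqref{eq:ratios} give
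\[
\phi(MBu_{\ov t})=\phi(Vf_1^{\ov t})+\phi(Vf_3^{\ov t})\geq\Big(\frac1\omega+\frac58\Big)\phi(MB).
\]
By \eqref{eq:super}, $\phi(MBu_t)\leq(\omega-\omega^{-1})\phi(MB)$. Using \eqref{eq:ratios} once more,
\[
\phi(MBu_tu_{\ov t})\leq(\omega^2-1)\,\phi(MB).
\]
The representation $Bu_tu_{\ov t}$ is again a sum of even vertices of $\Gamma_t$, so we can iterate, starting from $B=1$:
\[
c_k\,\phi(M)\leq\phi\big(M(u_tu_{\ov t})^k\big)\leq(\omega^2-1)^k\phi(M).
\]
Since $\omega^2-1<4$, this contradicts \eqref{eq:green}.
\end{proof}

It remains to identify $G$. As in \cite[Lemma 3.1]{JY26}, we do this by comparing Haar states. Together with \eqref{eq:values} and $2\sqrt2<\kappa<2.85$, the following theorem proves the main theorem.

\begin{theorem}\label{thm:final}
Let $(G,u)$ be a compact matrix quantum group with $n_u\geq2$ and $\norm{X_u}<2.85$. Then either $(G,u)\cong(U_Q^+,v)$, or $n_u=2$ and $(G,RuR^*)\cong(H,w)$ for some $R\in SU(2)$.
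\end{theorem}

\begin{proof}
By Lemma~\ref{lem:even} and Theorem~\ref{thm:chains}, every chain is irreducible and nontrivial. So $h_G$ vanishes on the coefficients of all chains. Since $h_G$ is faithful,
\[
\ker\pi=\{y\in\Pol(U_Q^+):h_G(\pi(y^*y))=0\}.
\]
It is therefore enough to identify the state $\tau=h_G\circ\pi$.

Suppose that $n=\infty$. Cutting a nonempty word $x$ into maximal alternating pieces expresses $u_x$ as a chain. So $\tau$ vanishes on the coefficients of $r_x$ for every $x\neq e$. Hence $\tau$ is the Haar state of $U_Q^+$, and $\pi$ is an isomorphism.

Suppose that $n<\infty$. Replace $u$ by $RuR^*$ as in Lemma~\ref{lem:even}, and take $Q=I_2$. Let $\tau'$ be the pullback of $h_H$ along $v_{ij}\mapsto w_{ij}$. Then $\tau=\tau'$ on alternating monomials. Write any other monomial as a product $y_1\cdots y_\ell$ of maximal alternating monomials, where $\ell\geq2$. The element $\pi(y_j)-\tau(y_j)1$ is a linear combination of coefficients of blocks with the same first and last letters as $y_j$. The product of these elements is thus a linear combination of coefficients of chains, and
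\[
\tau\big((y_1-\tau(y_1))\cdots(y_\ell-\tau(y_\ell))\big)=0.
\]
By Section~\ref{sec:chains}, the same identity holds for $\tau'$. It determines the value on $y_1\cdots y_\ell$ from the values on monomials of smaller degree. By induction $\tau=\tau'$, and so $(G,u)\cong(H,w)$.
\end{proof}

\begin{remark}
The constant $\kappa$ is optimal, but we do not claim this for the constant $2.85$ in (iii). It cannot be raised to $2.9$. Indeed, the second part of Lemma~\ref{lem:Phi} also applies to the free complexification $G$ of the binary octahedral group. For this quantum group,
\[
T_G(q)=\frac{1+q^{18}}{(1-q^8)(1-q^{12})},\qquad \norm{X_u}\leq\Phi_G(5/8)<2.894.
\]
We do not know whether its norm is the third smallest value.
\end{remark}

\begin{thebibliography}{VDW96}

\bibitem[Ban97]{Ban97} T. Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. \textbf{190} (1997), 143--172.

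\bibitem[Ban99]{Ban99} T. Banica, \emph{Representations of compact quantum groups and subfactors}, J. Reine Angew. Math. \textbf{509} (1999), 167--198.

\bibitem[Ban08]{Ban08} T. Banica, \emph{A note on free quantum groups}, Ann. Math. Blaise Pascal \textbf{15} (2008), 135--146.

\bibitem[CC22]{CC22} L. Cadilhac and B. Collins, \emph{A metric characterization of freeness}, J. Funct. Anal. \textbf{283} (2022), 109562.

\bibitem[GHJ89]{GHJ89} F. M. Goodman, P. de la Harpe and V. F. R. Jones, \emph{Coxeter graphs and towers of algebras}, MSRI Publications 14, Springer, 1989.

\bibitem[Haa94]{Haa94} U. Haagerup, \emph{Principal graphs of subfactors in the index range $4<[M:N]<3+\sqrt2$}, in: Subfactors (Kyuzeso, 1993), World Scientific, 1994, 1--38.

\bibitem[JY24]{JY24} Y. Jeong and S.-G. Youn, \emph{An analytic characterization of freeness for finitely generated discrete quantum groups}, arXiv:2411.11043.

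\bibitem[JY26]{JY26} Y. Jeong and S.-G. Youn, \emph{A metric characterization of free unitary quantum groups}, arXiv:2611.10299.

\bibitem[Kes59]{Kes59} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem[MS12]{MS12} K. Morrison and N. Snyder, \emph{Subfactors of index less than 5, part 1: the principal graph odometer}, Comm. Math. Phys. \textbf{312} (2012), 1--35; arXiv:1007.1730.

\bibitem[NT13]{NT13} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem[Pen15]{Pen15} D. Penneys, \emph{Chirality and principal graph obstructions}, Adv. Math. \textbf{273} (2015), 32--55.

\bibitem[Rau12]{Rau12} S. Raum, \emph{Isomorphisms and fusion rules of orthogonal free quantum groups and their free complexifications}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3207--3218.

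\bibitem[Spr77]{Spr77} T. A. Springer, \emph{Invariant theory}, Lecture Notes in Mathematics 585, Springer, 1977.

\bibitem[VDW96]{VDW96} A. Van Daele and S. Wang, \emph{Universal quantum groups}, Internat. J. Math. \textbf{7} (1996), 255--263.

\bibitem[Wan95]{Wan95} S. Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995), 671--692.

\bibitem[Woe00]{Woe00} W. Woess, \emph{Random walks on infinite graphs and groups}, Cambridge Tracts in Mathematics 138, Cambridge University Press, 2000.

\bibitem[Wor87]{Wor87} S. L. Woronowicz, \emph{Compact matrix pseudogroups}, Comm. Math. Phys. \textbf{111} (1987), 613--665.

\end{thebibliography}

\end{document}
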